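\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\srpt}{\textsf{SRPT}}
\newcommand{\rmlf}{\textsf{RMLF}}
\newcommand{\sTSS}{\textsf{sTSS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\leb}{\operatorname{leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}

\title{Tight Consistency--Robustness Bounds for\\ Non-Clairvoyant Scheduling with Online Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
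\maketitle

\begin{abstract}
We determine, up to constant factors, the optimal consistency--robustness tradeoff for single-machine non-clairvoyant scheduling when jobs arrive over time and the objective is total flow time. When all jobs are present at time zero, recent work shows that deterministic $(1+\lambda)$-consistent algorithms have optimal robustness $\Theta(\lambda^{-1/2})$. The methods used there do not extend to arrivals, where a steady loss of speed builds an unbounded queue. We prove that with arrivals, the best robustness of a randomized $(1+\lambda)$-consistent algorithm on $n$ jobs is
\[
\Theta\bigl(\log n+\min\{n,1/\lambda\}\bigr).
\]
Robustness $\Omega(\log n)$ is unavoidable even with no consistency requirement. The price of consistency is therefore additive, and consistency $1+1/\log n$ costs only a constant factor in robustness. Our algorithm follows the predictions while testing a random $\lambda$-fraction of the jobs. It is $(1/\lambda+O(\log n))$-robust without knowing $n$, and the coefficient of $1/\lambda$ is within a factor $4$ of optimal. We also show that brittleness is unavoidable: for every $\eps>0$, every $(1+\lambda)$-consistent algorithm has ratio $\Omega(1/\lambda)$ on some instance whose predictions are all correct up to a factor $1+\eps$.
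\end{abstract}

\section{Introduction}

A \emph{learning-augmented algorithm} receives predictions that carry no guarantee \citep{LV21,PSK18}. It is judged by its \emph{consistency}, the competitive ratio when the predictions are correct, and its \emph{robustness}, the competitive ratio when they are arbitrary. Non-clairvoyant scheduling has been a test case for the tradeoff between the two since the area began.

For a batch of jobs that are all available at time zero, the deterministic tradeoff is now well understood. Building on \citet{WZ20}, \citet{LCL26} showed that consistency $1+\lambda$ requires, and can be achieved with, robustness $(1+o(1))\lambda^{-1/2}$. \citet{BP26} found the exact curve for the worst case over the number of jobs.

The systems that motivate this problem, however, receive jobs over time and are evaluated by \emph{flow time}, the time from a job's arrival to its completion. Information about job sizes is far more valuable in that setting. With exact sizes, Shortest Remaining Processing Time ($\srpt$) is optimal \citep{Sch68}. Without them, the best competitive ratio is $\Theta(\log n)$ for randomized algorithms \citep{MPT94,BL04} and $\Omega(n^{1/3})$ for deterministic ones \citep{MPT94}. For a batch, the corresponding gap is only a factor of $2$.

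It is also much harder to hedge against bad predictions. The standard tool is to reserve a fixed share of the machine for Round-Robin \citep{PSK18,LM22}. Suppose that one long job waits while short jobs arrive at full load. Round-Robin keeps feeding the long job, so the queue of short jobs grows without bound, while $\srpt$ holds two jobs. Time sharing thus has unbounded consistency, however small the reserved share. This leads to the following question.
\begin{center}
\textit{When jobs arrive over time, can one algorithm be nearly optimal under correct predictions and nearly as good as the best non-clairvoyant algorithm under arbitrary ones? What is the least robustness compatible with consistency $1+\lambda$?}
\end{center}

\subsection{Contributions}

We answer this question up to constant factors, for all $n$ and $\lambda$. Table~\ref{tab:results} lists the bounds.

\begin{table}[t]
\centering
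\caption{Robustness of $(1+\lambda)$-consistent algorithms. The first row is due to \citet{LCL26} and \citet{BP26}, and the second to \citet{MPT94} and \citet{BL04}. All rows with arrivals concern randomized algorithms.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Setting} & \textbf{Lower Bound} & \textbf{Upper Bound}\\
\midrule
Batch, deterministic & $\lambda^{-1/2}$ & $\lambda^{-1/2}+O(1)$\\
Arrivals, no consistency requirement & $\Omega(\log n)$ & $O(\log n)$\\
\textbf{Arrivals} & $\Omega(\log n+\min\{n,\frac1\lambda\})$ (Thm.~\ref{thm:lower}) & $\min\{n,\frac1\lambda+O(\log n)\}$ (Thm.~\ref{thm:upper})\\
\textbf{Arrivals, errors within $1+\eps$} & $\Omega(\min\{\frac1\lambda,\frac{\log n}{\log(2/\eps)}\})$ (Thm.~\ref{thm:brittle}) & as above\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Consistency--robustness tradeoff.}
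We show that the optimal robustness is $\Theta(\log n+\min\{n,1/\lambda\})$ (Corollary~\ref{cor:main}). The upper bound comes from a new algorithm, the \emph{Sampled Two-Stage Schedule} ($\sTSS$). Under correct predictions, its expected queue length is at most $1+\lambda$ times the optimal one \emph{at every moment}. Under arbitrary predictions, its ratio is $1/\lambda+O(\log n)$. The lower bound is at least $1/(4\lambda)-1/4$ once $n\ge1/\lambda\ge 1$. So arrivals change the dependence on $\lambda$ from $\lambda^{-1/2}$ to $\lambda^{-1}$, even with randomization, but this cost does not multiply the logarithmic cost of non-clairvoyance.

Like the algorithm of \citet{LCL26}, ours stops trusting the predictions at the first error that it detects. For a batch, they show how to modify any algorithm so that its ratio degrades continuously under small errors. We prove that no such modification exists with arrivals (Theorem~\ref{thm:brittle}). In particular, at $\lambda=1/\log n$ and for any fixed $\eps>0$, the ratio $O(\log n)$ of $\sTSS$ is optimal even among instances with relative error at most $\eps$.

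\paragraph{Technical contributions.}
\textit{Lower bounds: any hedging costs a whole job.} A stream of tiny jobs freezes the queue. It turns an arbitrarily small deviation from $\srpt$ into one extra job that stays for an arbitrarily long time. A consistent algorithm must therefore limit the \emph{probability} of hedging, and not only its amount.

\textit{Upper bounds: testing few jobs at high priority.} We mark each job with probability about $\lambda$. A marked job may use the whole machine until it has received as much service as the job that $\srpt$ would run still needs. These tests can take a long time, but a potential argument shows that the queue exceeds the optimal queue by at most the number of marked jobs in the latter (Lemma~\ref{lem:consistency}).

For robustness, the danger is a large set of waiting jobs that are much shorter than predicted. We show that, with few exceptions, each such unmarked job would have caused the first detection had it been marked. Only $1/\lambda$ jobs have this property in expectation. Restarting a non-clairvoyant algorithm after the detection could still multiply their cost by $\log n$. We avoid this by starting each waiting job in a feedback queue that reflects how far it \emph{would} have been tested.

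\subsection{Related Work}

\paragraph{Learning-Augmented Algorithms.}
Optimal tradeoffs are known for several problems, such as ski rental \citep{WZ20} and metrical task systems \citep{CSW23}. \citet{EADL24} call an algorithm \emph{brittle} if tiny prediction errors already push it to its robustness bound. The two-stage design that we use, which falls back to a non-clairvoyant rule at the first detected error, comes from \citet{WZ20} and \citet{LCL26}. \citet{BP26} use it with randomization to beat the deterministic batch tradeoff.

\paragraph{Non-Clairvoyant Scheduling.}
\citet{KP03} introduced Randomized Multilevel Feedback ($\rmlf$), and \citet{BL04} proved that it is $O(\log n)$-competitive. Our second stage is $\rmlf$ with job-dependent starting queues. Its random quotas and the idea behind Lemma~\ref{lem:promoted} come from these papers. We give a complete analysis because we need a finer bound than the competitive ratio.

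Flow time with predicted sizes was studied by \citet{ALT21,ALT22} in terms of the multiplicative distortion $\mu$ of the predictions, and \citet{GKPW26} obtained the optimal ratio $O(\mu)$. These guarantees lose a constant factor for correct predictions and grow without bound with $\mu$. Lemma~\ref{lem:volume} is a volume argument of the kind used in that line of work. \citet{ZLZ22} combine predicted sizes with $\rmlf$ and study consistency and robustness for mean flow time, and \citet{SGM22} study size estimates in the M/G/1 queue. To our knowledge, no earlier work determines the worst-case tradeoff for flow time as the consistency approaches $1$.

The rule that we apply to marked jobs is the Shortest Lower-bound First rule of \citet{GKLSY25}, for the case where a size is revealed halfway through the job. They prove that it is $2$-competitive when applied to all jobs. Lemma~\ref{lem:consistency} refines this bound to an arbitrary subset of jobs.

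\section{Problem Formulation and Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. The Lebesgue measure of a set of times is denoted by $\leb$. A \emph{power of two} is a number $2^\ell$ with $\ell\in\mathbb Z$. All constants in asymptotic notation are absolute.

\subsection{The Classic Flow Time Problem}

Job $j\in[n]$ has a release time $r_j\ge0$ and a size $x_j>0$, where $r_1\le\dots\le r_n$. A unit-speed machine may be shared among the released jobs, and preemption is free. Let $e_j(t)$ be the processing that $j$ has received by time $t$, and let $z_j(t)=x_j-e_j(t)$. Job $j$ is \emph{alive} at $t$ if $r_j\le t$ and $z_j(t)>0$. If $N(t)$ is the number of alive jobs and $C_j$ is the completion time of $j$, the total flow time is
\[
\alg=\sum_j(C_j-r_j)=\int_0^\infty N(t)\,dt .
\]
A non-clairvoyant algorithm learns of job $j$ at $r_j$ and learns $x_j$ at $C_j$. It does not know $n$.

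We fix an optimal offline schedule and let $S(t)$ be its set of alive jobs, so that $\opt=\int|S(t)|\,dt$. We also put $X=\sum_jx_j$ and note that $X\le\opt$. A schedule is \emph{work-conserving} if it uses the full machine whenever a job is alive. All such schedules are busy at the same times, and $S(t)\neq\emptyset$ at those times. Hence they are all $n$-competitive. We use one known result on scheduling.

\begin{theorem}[\citealp{MPT94}]\label{thm:mpt}
Every randomized non-clairvoyant algorithm has $\E[\alg]\ge\Omega(\log n)\cdot\opt$ on some instance with at most $n$ jobs.
\end{theorem}

\subsection{Flow Time with Predictions}

At time $r_j$ the algorithm also receives a prediction $y_j>0$ of $x_j$. An instance is \emph{accurate} if $x_j=y_j$ for all $j$. Instances are fixed before the algorithm makes its random choices.

\begin{definition}[Consistency and Robustness]
An algorithm is $\beta$\textbf{-consistent} if $\E[\alg]\le\beta\cdot\opt$ on every accurate instance. It is $\gamma$\textbf{-robust on $n$ jobs} if $\E[\alg]\le\gamma\cdot\opt$ on every instance with at most $n$ jobs. For $\lambda\ge0$, let $R(n,\lambda)$ be the infimum of all $\gamma$ for which some $(1+\lambda)$-consistent algorithm is $\gamma$-robust on $n$ jobs.
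\end{definition}

\section{Lower Bounds}\label{sec:lb}

We first show that a consistent algorithm can rarely deviate from $\srpt$ when its queue is short. Both of our lower bounds follow by shrinking the jobs that it leaves untouched.

\subsection{Warmup: Freezing the Queue}

The following device goes back to \citet{MPT94}. A \emph{$\delta$-stream} on $[T,T+D)$, with $D$ a multiple of $\delta$, consists of correctly predicted jobs of size $\delta$ released at times $T,T+\delta,\dots,T+D-\delta$.

\begin{lemma}\label{lem:stream}
Suppose that $m$ jobs released before $T$ have remaining size at least $\delta$ at time $T$, and that a $\delta$-stream on $[T,T+D)$ follows. Then at least $m+1$ jobs are alive throughout $[T,T+D)$.
\end{lemma}

\begin{proof}
By time $T+u$, the stream has added $\lfloor u/\delta\rfloor+1$ jobs to these $m$. At most $\lfloor u/\delta\rfloor$ of them all can be complete.
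\end{proof}

\subsection{An Adversarial Strategy Against Hedging}

\begin{definition}[$K$-Trap]
A \textbf{$K$-trap} with horizon $T$ is an accurate instance whose jobs are all released before $T$ and are of two kinds. There are $K$ \emph{heavy} jobs, each with $y_j>T-r_j$. The other jobs are \emph{light}. They have total size $T$, and some schedule completes them all by time $T$.
\end{definition}

\begin{lemma}\label{lem:trap}
On a $K$-trap, a $(1+\lambda)$-consistent algorithm gives positive processing to the heavy jobs during $[0,T]$ with probability at most $\lambda(K+1)$.
\end{lemma}

\begin{proof}
Let $k$ be the number of light jobs, and let $\delta>0$ be smaller than $y_j-(T-r_j)$ for every heavy $j$. Every heavy job then has remaining size at least $\delta$ at time $T$. Let $p_\delta$ be the probability that the heavy jobs receive at least $k\delta$ in total by time $T$. In that event, some light job also has remaining size at least $\delta$.

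Append a $\delta$-stream on $[T,T+D)$, which does not affect the algorithm before $T$. Lemma~\ref{lem:stream} gives $\E[\alg]\ge(K+1+p_\delta)D$. Serving the light jobs, then the stream, and then the heavy jobs gives $\opt\le(K+1)D+c$, with $c$ independent of $D$. Letting $D\to\infty$ yields $p_\delta\le\lambda(K+1)$. Now let $\delta\downarrow0$.
\end{proof}

\subsection{A Lower Bound for Every $n$ and $\lambda$}

\begin{theorem}\label{thm:lower}
For all $n\ge2$ and $\lambda\ge0$,
\[
R(n,\lambda)\ge\max_{m\in[n]}m(1-\lambda m)
\qquad\text{and}\qquad
R(n,\lambda)=\Omega\bigl(\log n+\min\{n,1/\lambda\}\bigr).
\]
In particular, $R(n,\lambda)\ge\frac1{4\lambda}-\frac14$ when $n\ge1/\lambda\ge1$.
\end{theorem}

\begin{proof}
The case $m=1$ is trivial. For $m\ge2$, release one light job of size $1$ and $m-1$ heavy jobs of size $2$ at time $0$. This is an $(m-1)$-trap with horizon $1$. Keep the predictions, but change the true sizes of the heavy jobs to a small $\delta$. An algorithm that does not process these jobs cannot notice the change. By Lemma~\ref{lem:trap}, with probability at least $1-\lambda m$ all $m$ jobs are alive throughout $[0,1)$. Since $\opt\le1+m^2\delta$, the first bound follows as $\delta\downarrow0$.

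Taking $m=\min\{n,\lfloor1/(2\lambda)\rfloor\}$ for $\lambda\le1/2$ gives $R(n,\lambda)\ge m/2$. Setting all predictions to $1$ and applying Theorem~\ref{thm:mpt} gives $R(n,\lambda)=\Omega(\log n)$. For the last claim, take $m\ge1$ to be an integer nearest to $1/(2\lambda)$ and use $m(1-\lambda m)=\frac1{4\lambda}-\lambda(m-\frac1{2\lambda})^2$.
\end{proof}

The bound $\Omega(1/\lambda)$ persists when $n$ is announced in advance, provided that $n\ge\lambda^{-4}$; see Appendix~\ref{app:known}.

\subsection{A Lower Bound for Arbitrarily Small Errors}

The preceding instance has large prediction errors. By spreading the heavy jobs over many scales, we can make the errors as small as we like.

\begin{theorem}\label{thm:brittle}
Let $\eps\in(0,1]$, and let $K\ge1$ be an integer with $\lambda(K+1)\le1/2$. There is an instance with $2K+\lceil4/\eps\rceil^K$ jobs, all satisfying $x_j\le y_j\le(1+\eps)x_j$, on which every $(1+\lambda)$-consistent algorithm has
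\[
\E[\alg]\ge\frac{K+1}{12}\cdot\opt .
\]
Hence the ratio on such instances with at most $n$ jobs is $\Omega\bigl(\min\{1/\lambda,\ \log n/\log(2/\eps)\}\bigr)$.
\end{theorem}

The optimum gives up one job at the largest scale. At each scale, the small error then leaves it just enough time to get ahead at the next one. The proof is in Appendix~\ref{app:brittle}.

\section{Algorithms and Upper Bounds}\label{sec:ub}

We now describe $\sTSS$, prove its consistency, and then bound its robustness through the state that it leaves when it detects an error.

\subsection{The Algorithm: Sampled Two-Stage Schedule}

\paragraph{Stage 1.}
Each job is \emph{marked} on release, independently, with probability $q=\min\{\lambda,1/4\}$. Let $M$ be the set of marked jobs. The \emph{rank} of a job $j$ that has received $e<y_j$ units of processing is
\[
\rho_j(e)=\begin{cases}y_j-e,&j\notin M,\\ \min\{e,\ y_j-e\},&j\in M.\end{cases}
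\]
A marked job is \emph{probing} while $e<y_j/2$. Every other unfinished job is \emph{committed}. Thus processing raises the rank of a probing job and lowers the rank of a committed job. The algorithm serves the smallest rank. If a committed job has this rank, it runs the one with the lowest index. Otherwise it shares the machine equally among the probing jobs of this rank.

The \emph{nominal run} is the schedule that this rule produces when the true sizes are $y_1,\dots,y_n$. Its \emph{level} $L(u)$ is the smallest rank at time $u$. We set $L(u)=\infty$ if the nominal run is idle or $u<0$. Between releases, a committed job that is running continues to completion. A group of probing jobs runs until it meets another rank or one of its members commits. So the nominal run consists of finitely many \emph{elementary intervals}, with no release in their interiors. On each of them the machine idles, runs one committed job, or runs a fixed group of probing jobs. The level is right-continuous, piecewise linear where finite, and positive except at release times. A running job has rank $L$, and therefore
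\begin{equation}\label{eq:low}
\text{each job receives at most $2v$ units of processing at levels at most $v$,}
\end{equation}
namely at most $v$ while probing and at most $v$ while committed.

Stage 1 ends at the first time $\tau$ at which some job with $x_j\ne y_j$ has received $\min\{x_j,y_j\}$ units. Every such job is called a \emph{trigger}. The algorithm observes this event, and until $\tau$ it follows the nominal run. On accurate instances, $\tau=\infty$.

\begin{definition}[Depth]\label{def:depth}
Let $\theta\le\tau$ be finite. A job $j$ is \textbf{old} at $\theta$ if $r_j<\theta$ and $j$ is alive at $\theta$. Its \textbf{depth} $d_j(\theta)$ is the largest power of two $v$ such that
\[
\leb\{u\in[r_j,\theta):L(u)>v\}>v .
\]
\end{definition}

The displayed inequality holds for small $v$ and fails for large $v$, and if it holds for $v$ then it holds for $v/2$. So the depth is well defined, and $d_i(\theta)\ge d_j(\theta)$ for old jobs $i<j$. An old job is also unfinished in the nominal run throughout $[r_j,\theta)$. Informally, its depth measures how far it would have been tested had it been marked.

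\paragraph{Stage 2.}
From time $\tau$ on, each alive job belongs to a \emph{class}, which is a power of two. For every job $j$ and class $v$, draw an independent exponential variable $\xi_{j,v}$ of mean $1$, and define the quota
\[
Q_j(v)=v\Bigl(1-\min\Bigl\{\frac14,\frac{\xi_{j,v}}{\kappa_j}\Bigr\}\Bigr)\in\Bigl[\frac34v,\ v\Bigr],
\qquad \kappa_j=8\ln(j+1).
\]
A job moves from class $v$ to class $2v$ when its total processing \emph{in Stage 2} reaches $Q_j(v)$. The processing that a job receives in one class is a \emph{slice}. A job that is old at $\tau$ starts in class $d_j(\tau)$. A job released at or after $\tau$ is \emph{new}, and it passes through all classes in increasing order, beginning with arbitrarily small ones. This is well defined, since the classes up to $v$ hold at most $nv$ work in total.

The algorithm serves the lowest nonempty class. Within a class it follows a fixed order $\prec$, which lists the old jobs by \emph{decreasing} index and then the new jobs by increasing index.

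\begin{algorithm}[t]
\DontPrintSemicolon
\caption{$\sTSS$: Sampled Two-Stage Schedule}
\textbf{Input:} jobs and predictions, revealed online; a parameter $\lambda\ge0$\;
\BlankLine
\textbf{Stage 1. Follow and test.} Mark each arriving job with probability $\min\{\lambda,1/4\}$. Serve the smallest rank until a prediction error is detected, at time $\tau$\;
\BlankLine
\textbf{Stage 2. Multilevel feedback.} Place each old job $j$ in class $d_j(\tau)$, and let new jobs enter below all classes. Serve the first job under $\prec$ in the lowest nonempty class. Move job $j$ from class $v$ to class $2v$ once it has received $Q_j(v)$ units in this stage\;
\end{algorithm}

\subsection{Consistency at Every Moment}

\begin{lemma}\label{lem:consistency}
On an accurate instance, for every set $M$ of marked jobs and every time $t$,
\[
N(t)\le|S(t)|+|S(t)\cap M| .
\]
Consequently, $\E[N(t)]\le(1+\lambda)|S(t)|$.
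\end{lemma}

\begin{proof}
Cut each marked job into a \emph{probe part} followed by a \emph{commit part}, each of size $y_j/2$ and both released at $r_j$. An unmarked job is a single commit part. For $v>0$ and a time $s$, define the following sums over the parts released so far:
\[
\Phi^*(v,s)=\sum_{\text{all parts}}\min\{p^*,v\},\qquad
\Phi(v,s)=\sum_{\text{commit parts}}\min\{p,v\}+\sum_{\text{probe parts}}\bigl(\min\{y_j/2,v\}-\min\{a,v\}\bigr).
\]
Here $p^*$ and $p$ are the remaining sizes of a part in the optimal schedule and in the algorithm, and $a$ is the processing that the algorithm has given to a probe part. An alive job of rank at least $v$ contributes exactly $v$ to $\Phi(v,s)$, and a completed job contributes $0$.

We need an elementary fact. Let $k\ge0$ be an integer, $0\le p\le w$, and $0<v\le w$. For nonnegative numbers $p_i$,
\begin{equation}\label{eq:major}
\sum_i\min\{p_i,w\}\ge kw+p\quad\Longrightarrow\quad\sum_i\min\{p_i,v\}\ge kv+\min\{p,v\}.
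\end{equation}
Indeed, suppose that exactly $m$ of the $p_i$ are at least $v$. If $m>k$, the conclusion is clear. Otherwise the remaining $p_i$ sum to at least $(k-m)w+p$, and the second sum is at least $mv+(k-m)w+p\ge kv+p$.

We claim that $\Phi(v,s)\le\Phi^*(v,s)$ for all $v$ and $s$. A release raises both sides by the same amount, and $\Phi=0$ when the algorithm is idle. Suppose that the claim holds at the start $s_0$ of a busy elementary interval. Let $s$ be a later point of its closure, and evaluate both sides before any release at $s$. Let $w$ be the supremum of the level on $[s_0,s)$.

For $v\ge w$, the sum $\Phi(v,\cdot)$ falls by exactly $s-s_0$, while $\Phi^*(v,\cdot)$ falls by at most $s-s_0$. So the claim persists. For $v\le w$, we have $\Phi(v,s)=kv+\min\{p,v\}$, with the following values of $k$ and $p$.
\begin{itemize}[nosep]
\item If a committed job is running, then $k$ is the number of other alive jobs, all of rank at least $w$, and $p\le w$ is the remaining size of the running job at $s$.
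\item If probing jobs are running, then every alive job has rank at least $w$ at time $s$. Here $k$ is their number and $p=0$.
\end{itemize}
Applying \eqref{eq:major} to the inequality at $w$ gives the claim for $v\le w$.

Every alive job has an unfinished commit part, so $\Phi(v,t)\ge vN(t)$ for small $v$. The optimal schedule has at most $|S(t)|+|S(t)\cap M|$ unfinished parts, each contributing at most $v$ to $\Phi^*(v,t)$. This proves the first inequality. The second follows because $S(t)$ does not depend on $M$.
\end{proof}

\subsection{The State at the Time of Error Detection}

For the rest of this section, fix an arbitrary instance and assume $q>0$. Stage 2 treats an old job as though its remaining size were at least comparable to its depth. We show that this is rarely wrong.

\begin{definition}[Exposed Jobs]
Given the marks $M$, a job $j\notin M$ is \textbf{exposed} if, under the marks $M\cup\{j\}$, Stage 1 ends with $j$ as its only trigger.
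\end{definition}

\begin{lemma}\label{lem:classify}
Fix the marks, a finite time $\theta\le\tau$, and a power of two $v$. With at most $16$ exceptions, every job $j$ that is old at $\theta$ and has depth $v$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $z_j(\theta)\ge v/4$;
\item $j$ is exposed;
\item $j$ is marked and $x_j<y_j$.
\end{enumerate}
\end{lemma}

The main case is an unmarked job with $x_j<v/2$. Since its release, the machine has spent more than $v$ time at levels above $v$. Had the job been marked, it would have used that time to finish. The full proof is in Appendix~\ref{app:classify}. The next lemma controls cases (b) and (c).

\begin{lemma}\label{lem:count}
Let $Y$ be the number of exposed jobs. Let $O=\{j:x_j<y_j\}$, and put
\[
Z=\max_{0\le m\le n}\Bigl(\bigl|(O\cap[m])\cap M\bigr|-4q\,\bigl|(O\cap[m])\setminus M\bigr|\Bigr).
\]
Then $\E[Y]\le(1-q)/q$ and $\E[Z]\le2$.
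\end{lemma}

\begin{proof}
For $j\notin M$, the set $M$ is $(1-q)/q$ times as likely as $M\cup\{j\}$. Therefore
\[
\E[Y]=\frac{1-q}{q}\sum_j\Pr[\,j\text{ is marked and is the only trigger}\,]\le\frac{1-q}{q},
\]
because the events in the sum are disjoint.

The variable $Z$ is the maximum of a random walk that starts at $0$, with steps $1$ and $-4q$ of probabilities $q$ and $1-q$. For $q\le1/4$, convexity gives $2^{-4q}\le1-2q$. Hence $2q+(1-q)2^{-4q}\le1-q+2q^2\le1$, and $2$ raised to the position of the walk is a supermartingale. The maximal inequality gives $\Pr[Z\ge z]\le2^{-z}$, so $\E[Z]\le1/\ln2<2$.
\end{proof}

\subsection{A Matching Upper Bound}

\begin{theorem}\label{thm:upper}
For every $\lambda\ge0$, Algorithm $\sTSS$ is $(1+\lambda)$-consistent. For every $n\ge2$, its robustness on $n$ jobs is at most $\min\{n,\ 1/\lambda+O(\log n)\}$.
\end{theorem}

The proof compares queue lengths at a fixed time $t$ that is not a release time. Put $\theta=\min\{t,\tau\}$. If $t\le\tau$, we define the class of an alive job $j$ to be $d_j(t)$, as though Stage 2 began at $t$. Let $v^*$ be the largest class served during $[\theta,t]$. We set $v^*=0$ if $\theta=t$, and $v^*=\infty$ if the machine idles for a positive time in $[\theta,t]$.

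The first of two remaining lemmas says that jobs whose remaining size is large for their class can be charged to the optimum.

\begin{lemma}\label{lem:volume}
Let $V(v)$ be the total remaining size at time $t$ of the alive jobs of class $v$ that are not in $S(t)$. For every finite set $\cV'$ of classes,
\[
\sum_{v\in\cV'}\frac{V(v)}{v}\le22\,|S(t)|+6\,\bigl|\{v\in\cV':v\ge v^*\}\bigr| .
\]
\end{lemma}

The second says that a job promoted in Stage 2 is likely to have a substantial remaining size.

\begin{lemma}\label{lem:promoted}
Fix the marks and suppose that $t>\tau$. Let $A_{j,v}$ be the event that job $j$ is alive and in class $v$ at time $t$, having entered it from class $v/2$ in Stage 2. Let $B_{j,v}\subseteq A_{j,v}$ be the event that, in addition, $j$ entered class $v$ with remaining size at least $v/(2\kappa_j)$. Then
\[
\Pr[A_{j,v}]\le \mathrm e\cdot\Pr[B_{j,v}]+\frac{\mathrm e}{(j+1)^2}.
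\]
\end{lemma}

These lemmas are proved in Appendices~\ref{app:volume} and~\ref{app:promoted}.

\paragraph{Proof Sketch for Theorem~\ref{thm:upper}.}
Only $O(\log n)$ classes matter. For old jobs that Stage 2 has not yet touched, Lemmas~\ref{lem:classify}--\ref{lem:volume} give an expected count of $1/q+O(|S(t)|+\log n)$. For promoted jobs, Lemma~\ref{lem:promoted} loses a factor $O(\log n)$. However, these jobs lie in classes at most $2v^*$, so only two classes contribute to the last term of Lemma~\ref{lem:volume}. Their expected number is thus $O(\log n)\cdot|S(t)|$, and the term $1/q$ is never multiplied by a logarithm. The full proof is in Appendix~\ref{app:upper}.\qed

\medskip
Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} give the tradeoff.

\begin{corollary}\label{cor:main}
For all $n\ge2$ and $\lambda\ge0$, we have $R(n,\lambda)=\Theta\bigl(\log n+\min\{n,1/\lambda\}\bigr)$.
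\end{corollary}

One may also restart $\sTSS$ whenever the machine becomes idle. Each busy period is a separate instance, so an error then affects only its own busy period, and $n$ can be replaced by the number of jobs in that period.

\section{Conclusion and Future Directions}

With online arrivals, the price of $(1+\lambda)$-consistency is an additive $\Theta(1/\lambda)$ in robustness, up to the trivial bound $n$. The lower bound shows that the resource to be rationed is the probability of hedging, and the algorithm spends it on a small random sample of jobs.

Three questions remain. First, when $\log n\ll1/\lambda\le n$, the coefficient of $1/\lambda$ lies between $1/4$ and $1$, and we do not know its value. Second, our algorithm uses predicted sizes, and it is open whether a predicted priority order suffices, as it does for deterministic algorithms on a batch \citep{BP26}. Third, Theorem~\ref{thm:brittle} leaves open whether a $(1+\lambda)$-consistent algorithm can keep the ratio $O(1/\lambda)$, independently of $n$, when all errors are within a constant factor.

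\begin{thebibliography}{99}
\small
\bibitem[Azar et~al.(2021)]{ALT21} Y.~Azar, S.~Leonardi, and N.~Touitou. Flow time scheduling with uncertain processing time. In \emph{STOC}, 2021.
\bibitem[Azar et~al.(2022)]{ALT22} Y.~Azar, S.~Leonardi, and N.~Touitou. Distortion-oblivious algorithms for minimizing flow time. In \emph{SODA}, 2022.
\bibitem[Becchetti and Leonardi(2004)]{BL04} L.~Becchetti and S.~Leonardi. Nonclairvoyant scheduling to minimize the total flow time on single and parallel machines. \emph{Journal of the ACM}, 51(4):517--539, 2004.
\bibitem[Benomar and Perchet(2026)]{BP26} Z.~Benomar and V.~Perchet. Pareto-optimal non-clairvoyant scheduling with predictions. arXiv:2610.32503, 2026.
\bibitem[Christianson et~al.(2023)]{CSW23} N.~Christianson, J.~Shen, and A.~Wierman. Optimal robustness-consistency tradeoffs for learning-augmented metrical task systems. In \emph{AISTATS}, 2023.
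\bibitem[Elenter et~al.(2024)]{EADL24} A.~Elenter, S.~Angelopoulos, C.~D\"urr, and Y.~Lefki. Overcoming brittleness in Pareto-optimal learning-augmented algorithms. In \emph{NeurIPS}, 2024.
\bibitem[Gupta et~al.(2025)]{GKLSY25} A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai. A little clairvoyance is all you need. arXiv:2508.17759, 2025.
\bibitem[Gupta et~al.(2026)]{GKPW26} A.~Gupta, A.~Kumar, D.~Panigrahi, and Z.~Wang. An optimal online algorithm for robust flow time scheduling. In \emph{SODA}, 2026.
\bibitem[Kalyanasundaram and Pruhs(2003)]{KP03} B.~Kalyanasundaram and K.~Pruhs. Minimizing flow time nonclairvoyantly. \emph{Journal of the ACM}, 50(4), 2003.
\bibitem[Li et~al.(2026)]{LCL26} S.~Li, N.~Christianson, and T.~Li. Near-optimal consistency--robustness bounds for non-clairvoyant scheduling. arXiv:2610.29037, 2026.
\bibitem[Lindermayr and Megow(2022)]{LM22} A.~Lindermayr and N.~Megow. Permutation predictions for non-clairvoyant scheduling. In \emph{SPAA}, 2022.
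\bibitem[Lykouris and Vassilvitskii(2021)]{LV21} T.~Lykouris and S.~Vassilvitskii. Competitive caching with machine learned advice. \emph{Journal of the ACM}, 68(4), 2021.
\bibitem[Motwani et~al.(1994)]{MPT94} R.~Motwani, S.~Phillips, and E.~Torng. Nonclairvoyant scheduling. \emph{Theoretical Computer Science}, 130(1):17--47, 1994.
\bibitem[Purohit et~al.(2018)]{PSK18} M.~Purohit, Z.~Svitkina, and R.~Kumar. Improving online algorithms via ML predictions. In \emph{NeurIPS}, 2018.
\bibitem[Schrage(1968)]{Sch68} L.~Schrage. A proof of the optimality of the shortest remaining processing time discipline. \emph{Operations Research}, 16(3):687--690, 1968.
\bibitem[Scully et~al.(2022)]{SGM22} Z.~Scully, I.~Grosof, and M.~Mitzenmacher. Uniform bounds for scheduling with job size estimates. In \emph{ITCS}, 2022.
\bibitem[Wei and Zhang(2020)]{WZ20} A.~Wei and F.~Zhang. Optimal robustness-consistency trade-offs for learning-augmented online algorithms. In \emph{NeurIPS}, 2020.
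\bibitem[Zhao et~al.(2022)]{ZLZ22} T.~Zhao, W.~Li, and A.~Y. Zomaya. Real-time scheduling with predictions. In \emph{RTSS}, 2022.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:lb}}

\subsection{Proof of Theorem~\ref{thm:brittle}}\label{app:brittle}

\begin{proof}
Put $a=1/\lceil4/\eps\rceil\le1/4$, $s_i=a^i$, and $T_i=\sum_{k<i}s_k$. Let $T=T_K$, so that $T<4/3$. For $0\le i<K$ we create two jobs.
\begin{itemize}[nosep]
\item A light job $b_i$ of size $s_i$. It is released at time $0$ if $i=0$, and at $T_i-s_i$ otherwise.
\item A heavy job $h_i$ of size $(1+2a)s_i$, released at $T_i$.
\end{itemize}
The light jobs can be completed by running $b_i$ during $[T_i,T_{i+1}]$. Moreover, $(1+2a)s_i>s_i/(1-a)>T-T_i$. With correct predictions, this is a $K$-trap with horizon $T$.

Keep the predictions, but change the true size of $h_i$ to $(1-a)s_i$. The relative error is admissible, since $(1+2a)/(1-a)\le1+4a\le1+\eps$. Append an $a^K$-stream on $[T,T+1)$. The instance now has $2K+a^{-K}$ jobs.

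By Lemma~\ref{lem:trap}, with probability at least $1/2$ no heavy job is processed by time $T$. Each of them then has remaining size at least $(1-a)a^{K-1}\ge a^K$. Lemma~\ref{lem:stream} gives $\E[\alg]\ge(K+1)/2$.

Offline, postpone $b_0$ to the interval $[T+1,T+2]$. Job $h_i$ can run during $[T_i,T_{i+1}-s_{i+1}]$, and job $b_{i+1}$, if it exists, during $[T_{i+1}-s_{i+1},T_{i+1}]$. Thus every job other than $b_0$ runs without delay from its release, and these jobs have total flow time at most $T+1$. It follows that $\opt\le2T+3<6$, which proves the inequality.

For the last claim, choose the largest $K$ allowed by $\lambda$ and $n$. If no $K\ge1$ is allowed, the claimed bound is a constant and holds trivially.
\end{proof}

\subsection{The Lower Bound When $n$ Is Announced}\label{app:known}

Let $\lambda\le1/4$, $m=\lfloor1/(2\lambda)\rfloor$, $\delta=1/m^2$, and $D=8m^2$. Take the trap from Theorem~\ref{thm:lower} and append a $\delta$-stream on $[1,1+D)$. This accurate instance has $m+8m^4\le\lambda^{-4}$ jobs and optimal cost at most $mD+m^2$. Any instance can be padded to the announced number of jobs by late, correctly predicted jobs of negligible size, which we ignore.

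Let $p$ be the probability that the heavy jobs receive at least $\delta$ in total by time $1$. Lemma~\ref{lem:stream} and consistency give $(m+p)D\le(1+\lambda)(mD+m^2)$, so $p\le\lambda m+(1+\lambda)/8\le3/4$. Now drop the stream and give the heavy jobs true size $\delta$. With probability at least $1/4$, all $m$ jobs are alive throughout $[0,1)$, while $\opt\le1+m^2\delta=2$. The ratio is at least $m/8$.

\section{Proofs and Additional Details for Section~\ref{sec:ub}}

\subsection{Proof of Lemma~\ref{lem:classify}}\label{app:classify}

\begin{proof}
Let $J$ be the set of jobs that are old at $\theta$ and have depth $v$. Let $c_j$ be the processing that $j\in J$ has received while committed, up to time $\theta$. The exceptions will be the jobs with $c_j>v/4$.

\paragraph{Step 1: There are at most $16$ exceptions.}
Let $U\subseteq[0,\theta)$ be the set of times at which a committed job of $J$ runs. It is a finite union of elementary intervals, possibly truncated at $\theta$, and on each of them $L$ decreases at rate $1$. The job run in one of these intervals is still unfinished when the next begins, and its rank has not increased. So the level at the start of the next interval is at most its limit at the end of the previous one. Since $L\ge0$, we obtain
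\[
L(u)\ge\leb\bigl(U\cap[u,\theta)\bigr)\qquad\text{for every }u\in U .
\]
If $\leb(U)>4v$, then $L>2v$ on a subset of $U$ of measure greater than $2v$. The earliest job of $J$ would then have depth at least $2v$, a contradiction. Hence $\sum_{j\in J}c_j=\leb(U)\le4v$, and at most $16$ jobs have $c_j>v/4$.

\paragraph{Step 2: Reduction to short unmarked jobs.}
Let $j\in J$ have $c_j\le v/4$, and suppose that (a) fails. The rank of $j$ never exceeds the size of its commit part, which is $y_j$ if $j$ is unmarked and $y_j/2$ otherwise. The level exceeds $v$ at some time in $[r_j,\theta)$, so this part is larger than $v$. Thus $y_j-e_j(\theta)>v-c_j\ge3v/4$. Since $x_j-e_j(\theta)<v/4$, we have $x_j<y_j$.

If $j$ is marked, then (c) holds. Otherwise $e_j(\theta)=c_j$, and so $x_j<v/2$. It remains to show that such a job is exposed.

\paragraph{Step 3: Marking $j$ makes it the only trigger.}
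Compare the nominal runs under $M$ and under $M'=M\cup\{j\}$. They agree until $r_j$. The symbols $L$ and $e_i$ refer to the run under $M$. By the definition of depth, there is a time $T\in(r_j,\theta)$ with
\[
L(T)>v\qquad\text{and}\qquad\leb\{u\in[r_j,T]:L(u)>v\}\ge v/2 .
\]
For each job $i\ne j$ with $r_i\le T$, let $w_i$ be the largest $w\le y_i-e_i(r_j)$ such that $\rho_i\le v$ on $[e_i(r_j),e_i(r_j)+w)$. This is the work that $i$ can receive after $r_j$ before its rank exceeds $v$, and it is the same in both runs.

At time $T$ in the run under $M$, each of these jobs is either finished or has rank above $v$. Therefore $e_i(T)\ge e_i(r_j)+w_i$. These $w_i$ units were processed during $[r_j,T]$ at levels at most $v$. Hence
\begin{equation}\label{eq:slack}
\sum_iw_i\le T-r_j-v/2 .
\end{equation}

Now consider the run under $M'$. As long as $j$ has received less than $x_j$, its rank is below $v$. During that time the machine is busy at levels below $v$, so each other job $i$ receives at most $w_i$. By \eqref{eq:slack} and $x_j<v/2$, job $j$ reaches $x_j$ at some time $T'\le T$.

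At $T'$, each other released job $i$ has received at most $e_i(r_j)+w_i\le e_i(T)$ in total. Since $T<\tau$, this is less than $\min\{x_i,y_i\}$ whenever $x_i\ne y_i$. So under $M'$, Stage 1 ends at $T'$ with $j$ as its only trigger. This proves (b).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:volume}}\label{app:volume}

\begin{proof}
For each class $v$ we find a time $s\le t$ with the following properties, where $J=\{j:s\le r_j\le t\}$.
\begin{enumerate}[label=(W\arabic*),nosep]
\item Every alive job of class at most $v$ at time $t$ belongs to $J$.
\item The machine time in $[s,t]$ that is not spent on $J$ is $0$ if $v<v^*$, and at most $6v$ otherwise.
\item Every $i\in J$ has $e_i(t)\le11v$.
\end{enumerate}

\paragraph{Case 1: $v<v^*$.}
Let $s>\theta$ be the end of the last interval in $[\theta,t]$ on which the machine idles or serves a class above $v$. Every job released before $s$ is then finished or in a class above $v$, which gives (W1). During $[s,t]$ the machine is busy with classes at most $v$, so it serves only $J$. The jobs of $J$ are new, and each has received at most $v$. This gives (W2) and (W3).

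\paragraph{Case 2: $v\ge v^*$.}
During $[\theta,t]$ the machine does not idle and serves only classes at most $v$. Define
\[
u_0=\min\bigl\{u\in\mathbb R:\leb\{u'\in[u,\theta):L(u')>2v\}\le2v\bigr\},\qquad
s=\sup\{u<u_0:L(u)>4v\}.
\]
Both exist because $L=\infty$ at negative times, and $s\le u_0<\theta$. By Definition~\ref{def:depth}, an old job $j$ has depth at most $v$ exactly when $r_j\ge u_0$. Classes never decrease, and new jobs are released at or after $\theta$, so (W1) holds.

For (W3), a job of $J$ receives at most $8v$ in Stage 1 at levels at most $4v$, by \eqref{eq:low}. After $s$, higher levels occur only in $[u_0,\theta)$, for a total time of at most $2v$. In Stage 2 the job receives at most $v$.

For (W2), consider the unfinished jobs released before $s$. Just before $s$ the level exceeds $4v$, and only a running committed job has a decreasing rank. So at time $s$ all these jobs have rank above $4v$, except possibly one committed job whose rank is exactly $4v$. That job receives at most $4v$ more in Stage 1.

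The others are not run during $(s,u_0)$, where the level is at most $4v$. To reach rank $2v$, one of them would need more than $2v$ units of processing at levels above $2v$, and $[u_0,\theta)$ does not contain that much such time. So during $[s,\theta)$ they run only at times in $[u_0,\theta)$ with $L>2v$. These times have measure at most $2v$, and they include all idle time in $[s,\theta)$.

Finally, an old job released before $s$ has depth above $v$, so it is not served during $[\theta,t]$. The time not spent on $J$ is therefore at most $4v+2v$.

\paragraph{Summing over classes.}
Write $S=S(t)$, and let $\mathbf 1[\cdot]$ denote an indicator. The optimal schedule completes $J\setminus S$ within $[s,t]$. With (W2), this gives
\[
\sum_{j\in J\setminus S}x_j\le t-s\le\sum_{j\in J}e_j(t)+6v\cdot\mathbf 1[v\ge v^*].
\]
Subtracting $\sum_{j\in J\setminus S}e_j(t)$ and using (W1) and (W3), we obtain
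\[
V(v)\le\sum_{j\in J\setminus S}z_j(t)\le\sum_{i\in S}e_i(t)\,\mathbf 1[e_i(t)\le11v]+6v\cdot\mathbf 1[v\ge v^*].
\]
Divide by $v$ and sum over $\cV'$. For each $i\in S$, the terms $e_i(t)/v$ with $e_i(t)\le11v$ belong to a geometric series with sum at most $22$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:promoted}}\label{app:promoted}

\begin{proof}
The marks determine $\tau$, the starting classes, the order $\prec$, and the remaining size $w_i$ with which each job $i$ enters Stage 2. We may assume that $r_j\le t$ and that $v/2$ is not below the starting class of $j$, since otherwise $A_{j,v}$ is empty. Fix all exponential variables except $\xi=\xi_{j,v/2}$.

Regard all slices of a job $i$ as released at $\max\{r_i,\tau\}$. Its slices in classes up to $v'$ have total length $\min\{w_i,Q_i(v')\}$, or $0$ if $v'$ is below its starting class. Stage 2 is the preemptive priority schedule of the slices, ordered by class and then by $\prec$. A slice of positive length therefore completes at the first time after its release at which all previously released work of equal or higher priority is done. That time depends only on the total amount of such work in each job, and it is nondecreasing in these totals.

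The event $A_{j,v}$ is the conjunction of three conditions.
\begin{enumerate}[label=(\roman*),nosep]
\item $Q_j(v/2)<w_j$.
\item The slice of $j$ in class $v/2$ is complete by time $t$.
\item The slice of $j$ in class $v$ is not complete by time $t$.
\end{enumerate}
Increasing $\xi$ can only decrease $Q_j(v/2)$, so it preserves (i) and (ii). Given (i), condition (iii) does not depend on $\xi$, because the relevant total for $j$ is $\min\{w_j,Q_j(v)\}$. Thus $A_{j,v}$ holds for $\xi>b$ and fails for $\xi<b$, for some $b\in[0,\infty]$. Its conditional probability is $\mathrm e^{-b}$.

If $b+1>\kappa_j/4$, this probability is at most $\mathrm e^{1-\kappa_j/4}=\mathrm e/(j+1)^2$. Otherwise, letting $\xi\downarrow b$ in (i) gives $w_j\ge\frac v2(1-b/\kappa_j)$. For $\xi\ge b+1$ we have $Q_j(v/2)\le\frac v2(1-(b+1)/\kappa_j)$, and hence $w_j-Q_j(v/2)\ge v/(2\kappa_j)$. So $B_{j,v}$ has conditional probability at least $\mathrm e^{-b-1}$. The claimed inequality holds in both cases, and we average over the other variables.
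\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\begin{proof}
Consistency follows by integrating Lemma~\ref{lem:consistency}. The algorithm is work-conserving, so it is $n$-robust. It remains to prove the bound $1/q+O(\log n)$ for $q>0$, since $1/q\le1/\lambda+4$.

\paragraph{Step 1: Only $O(\log n)$ classes matter.}
The machine is busy while a job is alive, so every depth is less than $X$. A job that is promoted to class $v$ has size above $\frac34\cdot\frac v2$, so $v<3X$. Let $\cV$ be the set of powers of two in $[X/n^2,3X]$, and put $H=|\cV|=O(\log n)$. Every alive job has its class in $\cV$ or below $X/n^2$.

Let $v$ be the largest power of two below $X/n^2$. Suppose that $j$ has class at most $v$ at a time $t\le\tau$. Then the level exceeds $2v$ for at most $2v$ time in $[r_j,t)$. By \eqref{eq:low}, it is at most $2v$ for at most $4nv$ time. So $t-r_j\le6nv$. In Stage 2, job $j$ spends at most $nv$ time in classes up to $v$, because the machine serves only those classes meanwhile. Altogether, jobs in classes below $\cV$ contribute at most $7n^2v\le7X\le7\,\opt$ to the flow time.

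Now fix a busy time $t$ that is not a release time, and put $k=|S(t)|\ge1$. In Steps 2 and 3 we count only jobs that are alive at $t$ with class in $\cV$. Call such a job \emph{dormant} if it is old at $\theta$ and receives no processing in $[\theta,t]$. The class of a dormant job is its depth, and $z_j(t)=z_j(\theta)$.

\paragraph{Step 2: Dormant jobs.}
Apply Lemma~\ref{lem:classify} to each class in $\cV$. There are at most $16H$ exceptions. By Lemma~\ref{lem:volume}, at most $k+4(22k+6H)$ dormant jobs satisfy (a), where the first term accounts for $S(t)$. These two groups have at most $G=89k+40H$ jobs together. At most $Y$ jobs satisfy (b). In particular, at most $G+Y$ dormant jobs are unmarked.

For case (c), let $m$ be the largest index of a dormant job, and consider any $i\in O\cap[m]$. Job $i$ is released before $\theta$, and it does not complete before $\tau$, since it would then be a trigger. So either it completes exactly at $\theta=\tau$, or it is old at $\theta$. In the second case, if $i<m$, then $d_i(\theta)\ge d_m(\theta)$ and $m\prec i$. Hence Stage 2 cannot serve $i$ before it serves $m$, and $i$ is dormant as well.

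At most one unmarked job completes at $\tau$, because committed jobs run one at a time. Thus $O\cap[m]$ has at most $G+Y+1$ unmarked jobs. By the definition of $Z$, it has at most $4q(G+Y+1)+Z$ marked jobs, and these include all dormant jobs that satisfy (c). Since $4q\le1$, the number of dormant jobs is at most $2G+(1+4q)Y+1+Z$. By Lemma~\ref{lem:count}, its expectation is at most
\[
2G+\frac{(1+4q)(1-q)}{q}+3\le\frac1q+2G+6=\frac1q+O(k+\log n).
\]

\paragraph{Step 3: The other jobs.}
These exist only if $t>\tau$. We condition on the marks.

Each class contains at most one job whose current slice has been started. Indeed, suppose that $i\prec j$ and that $j$ is served in class $v$. By the definition of $\prec$, job $i$ has already been released. So it is finished or in a higher class, and it is never in class $v$ afterwards.

A job that is not dormant has either started the slice in its starting class or been promoted. The number of such jobs is therefore at most $H+\sum_{j,\,v\in\cV}\mathbf 1[A_{j,v}]$. Lemma~\ref{lem:promoted} and $\sum_j(j+1)^{-2}<1$ give
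\[
\sum_{j,\,v\in\cV}\Pr[A_{j,v}]\le\mathrm e\sum_{j,\,v\in\cV}\Pr[B_{j,v}]+\mathrm eH .
\]

Consider the jobs for which some event $B_{j,v}$ with $v\in\cV$ occurs. At most $H$ of them have started their current slice, and at most $k$ are in $S(t)$. Each of the rest has $z_j(t)\ge v/(2\kappa_n)$. It also has $v\le2v^*$, because it was served in class $v/2$. Apply Lemma~\ref{lem:volume} to $\cV'=\{v\in\cV:v\le2v^*\}$, which contains at most two classes $v\ge v^*$. For every outcome, we obtain
\[
\sum_{j,\,v\in\cV}\mathbf 1[B_{j,v}]\le H+k+2\kappa_n(22k+12).
\]
The expected number of jobs that are not dormant is thus $O(k\log n)$.

\paragraph{Step 4: Integrating over time.}
By Steps 2 and 3, at almost every busy time $t$ the expected number of alive jobs with class in $\cV$ is at most $\bigl(1/q+O(\log n)\bigr)|S(t)|$. The set of busy times does not depend on the random choices. Integrating over it and adding the contribution from Step 1 gives
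\[
\E[\alg]\le\Bigl(\frac1q+O(\log n)\Bigr)\opt . \qedhere
\]
\end{proof}

\end{document}
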